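# Fourier restriction above rectangles: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the main theorem of Schwend and Stovall on extension operators over rectangles, including its unconditional part. No restriction theorem is quoted. The main device is to replace the phase by a piecewise affine one, which turns each frequency piece into an exact travelling wave. The unconditional estimates then need only upper and lower bounds on the Hessian. We also give a short proof of their application to the surfaces $\sum|\xi_i|^{\beta_i}$.

## 1. Introduction

### The theorem

Let $\ell=(l_1,\dots,l_d)$ with $0<l_1\le\dots\le l_d$, and let $Q^\ell=\prod(-l_i,l_i)$. Put
$$\mathcal E_gf(t,x)=\int_{Q^\ell}e^{i(tg(\xi)+x\cdot\xi)}f(\xi)\,d\xi,\qquad \|\mathcal E_g\|=\|\mathcal E_g\|_{L^p\to L^q},\qquad a=\frac1{p'}-\frac1q .$$
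Write $g\in\mathcal A(N,\varepsilon)$ if $g\in C^{N+2}(Q^\ell)$ is real and
$$\ell^\alpha\|\partial^\alpha(D^2g-2I)\|\le\varepsilon\quad\text{on }Q^\ell,\qquad|\alpha|\le N.$$
Thus $g\in\mathcal A(0,1)$ means just $I\le D^2g\le3I$.

Call $g\in\mathcal A(N,\varepsilon)$ *elliptic* if also $g(0)=0$, $\nabla g(0)=0$ and $D^2g(0)=2I$. Up to a constant factor in $\varepsilon$, this is the definition in [SS]. Constants never depend on $g$ or $\ell$. We take all $l_i$ finite; infinite sides follow by exhaustion.

Schwend and Stovall make two conjectures for elliptic $g$, with $N$ large and $\varepsilon$ small.

**Conjecture E.** If $q=\frac{d+2}dp'>p$, then $\|\mathcal E_g\|\lesssim1$.

**Conjecture R.**

(a) If $q=\frac{d-j-\theta+2}{d-j-\theta}p'>p$, with $0\le j<d$ and $0\le\theta\le1$, then
$$\|\mathcal E_g\|\lesssim(l_1\cdots l_jl_{j+1}^\theta)^a.$$

(b) If $q=\frac{2(d-j-\theta+1)}{d-j-\theta}\le p$, with $0\le j\le d-2$ and $0<\theta\le1$, then for every $\nu>0$
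$$\|\mathcal E_g\|\lesssim_\nu(l_1\cdots l_d)^{\frac1q-\frac1p}(l_d/l_{j+1})^\nu(l_1\cdots l_jl_{j+1}^\theta)^{1-\frac2q}.$$

(c) If $q>4$ and $p\ge(q/3)'$, then
$$\|\mathcal E_g\|\lesssim(l_1\cdots l_{d-1})^a\,l_d^{1-\frac3q-\frac1p}.$$

In the $(1/p,1/q)$-plane, put $O=(1,0)$, $P_k=(\frac k{2k+2},\frac k{2k+2})$, and
$$B_k=\Big(\frac12-\frac1{k(k+3)},\ \frac12-\frac1{k+3}\Big),\qquad Z_k=\Big(\frac12-\frac1{(k-1)(k+3)},\ \frac12-\frac1{k+3}\Big).$$
The segment $[O,P_k)$ is the range of Conjecture E in dimension $k$. For $k\ge2$, the range of (a) with $j=d-k$ is the triangle
$$\Delta_k=\operatorname{conv}\big([O,P_k)\cup[O,P_{k-1})\big).$$
Since $B_k\in[O,P_k]$ and $Z_k\in\overline{\Delta_k}$, this triangle contains
$$\Gamma_k=[O,B_k)\cup[O,B_{k-1})\cup\operatorname{int}\operatorname{conv}\{O,B_k,Z_k,B_{k-1}\}.$$

**Theorem 1.**

1. Conjecture E in dimensions at most $d$ implies Conjecture R in dimension $d$.
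2. Unconditionally, and for every $g\in\mathcal A(0,1)$, the estimates of Conjecture R hold for $q>10/3$ and on each $\Gamma_k$, $2\le k\le d$.

### Previous work

The main theorem of [SS], Theorem 1.5 in the arXiv version, consists of part 1 and a weaker form of part 2. There $g$ is elliptic with $N$ large and $\varepsilon$ small, and the convex hull of $[O,B_k)\cup[O,B_{k-1})$ replaces $\Gamma_k$. The two-dimensional problem goes back to [BMV].

The conditional part of that proof uses the slicing argument of Drury and Guo [DG]. The depth lies in the unconditional part, which uses:

- Candy's multiscale bilinear theorem [C, Theorem 1.4];
- the Fefferman–Stein–Zygmund theorem for curves;
- the Whitney decomposition and $L^{q/2}$ orthogonality argument of [TVV], once for Conjecture E and again for $q>10/3$.

Tao's bilinear theorem [T2] does not suffice as stated, because third derivatives of $g$ can have size $1/l_1$.

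Jin [J] recently treated hyperbolic rectangles for $d=2$ and $q>13/4$, and remarks that his method extends the elliptic result to that range. He uses polynomial partitioning, $\varepsilon$-removal, and a separate small-scale argument credited to the journal version of [SS], which I have not consulted. The preprint [O] announces the diagonal estimate for $q>3$ on each fixed smooth positively curved surface in $\mathbb R^3$, with constants depending on the surface.

### What is new

- **The three inputs above are removed.** Section 4 proves the required bilinear estimate directly. It needs no wave packet decomposition, stationary phase, vector-valued waves, frequency margins or $\varepsilon$-removal. Thin boxes need no special treatment.
- **One pointwise inequality replaces both Whitney arguments** (Section 2).
- **The result is stronger than that of [SS].** Part 2 assumes only $I\le D^2g\le3I$, and for $k\ge3$ the vertex $Z_k$ strictly enlarges the region.
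- **The application is shorter.** One summation by parts replaces the iterated sums in the proof of [SS, Theorem 1.7] (Section 5).

Several ideas are borrowed. The induction on scales is Wolff's [W]. Splitting a wave without increasing its energy, combined with weighted Cauchy–Schwarz, comes from Tao's wave tables [T1]; see also [Be, C]. The use of the resonance hypersurface is from [T2]. Section 2 combines a broad–narrow selection in the style of [BG] with the summation in [TVV, SS]. Section 3 streamlines the slicing argument of [DG, SS]. The lower bounds of [SS] are separate results and are not treated here.

### Tools

We use Plancherel, Hausdorff–Young, Riesz–Thorin, and the following form of Marcinkiewicz's theorem [SW, Chapter V]. Restricted weak type at $(p_0,q_0)$ and $(p_1,q_1)$, with $p_0\ne p_1$ and $q_0\ne q_1$, implies strong type at each intermediate pair with $p\le q$.

Translating the domain or adding an affine function to $g$ does not change the norms considered. For invertible linear $T$,
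$$\|\mathcal E_g\|=|\det T|^a\|\mathcal E_{g\circ T}\|.\tag{1}$$
The rescaling $g\mapsto\lambda^2g(\cdot/\lambda)$, $\ell\mapsto\lambda\ell$ preserves $\mathcal A(N,\varepsilon)$ and multiplies $\|\mathcal E_g\|$ by $\lambda^{da-2/q}$. All boxes are axis-parallel.

## 2. From bilinear to linear estimates

The following is proved in Section 4.

**Proposition 2.** There is $\kappa=\kappa(d)\in(0,1)$ with the following property. Let $g\in\mathcal A(0,1)$, and let $U,V\subset Q^\ell$ be boxes at distance $\rho$ with diameters at most $\kappa\rho$. Suppose
$$\frac{2(d+3)}{d+1}<q<\frac{2(d+2)}d,\qquad\alpha=\frac{d+2}q-\frac d2.\tag{2}$$
Then, for $f$ and $h$ supported in $U$ and $V$ respectively,
$$\|\mathcal E_gf\,\mathcal E_gh\|_{q/2}\lesssim\rho^{-2\alpha}\|f\|_2\|h\|_2.$$

**Proposition 3.** For $g\in\mathcal A(0,1)$ we have $\|\mathcal E_g\|\lesssim1$ on $[O,B_d)$. If $d\ge2$ and $l_1=1$, the same holds on an open segment ending at $Z_d$.

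*Proof.* For $\rho\in2^{\mathbb Z}$, a *$\rho$-cell* is a nonempty intersection of $Q^\ell$ with a dyadic cube of side $\rho$. Put $\Lambda=\sqrt d/\kappa$. For $\rho$-cells, write $\tau\sim\tau'$ if $\Lambda\rho\le\operatorname{dist}(\tau,\tau')\le10\Lambda\rho$. With $f_S=f1_S$, we claim that
$$|\mathcal E_gf|\lesssim\sum_\rho M_\rho,\qquad M_\rho=\max_{\tau\sim\tau'}|\mathcal E_gf_\tau\,\mathcal E_gf_{\tau'}|^{1/2}.\tag{3}$$

Fix a point $z$. Let $S$ be a union of $\rho$-cells with $\operatorname{diam}S\le10\Lambda\rho$. Choose the cell $\tau\subset S$ maximizing $|\mathcal E_gf_\tau(z)|$. Let $S'$ be the union of the cells of $S$ at distance less than $\Lambda\rho$ from $\tau$.

Each of the $O(1)$ discarded cells $\tau'$ satisfies $\tau'\sim\tau$, so $|\mathcal E_gf_{\tau'}(z)|\le M_\rho(z)$. Also $\operatorname{diam}S'\le5\Lambda\rho$, so we can repeat with $S'$ and $\rho/2$. Start from $S=Q^\ell$ and a large $\rho$. The measure of the remaining set tends to zero, and (3) follows.

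Now assume (2), which says exactly that $0<\alpha<\frac12-\frac1q$. Suppose that $s\ge1$ and that all $\rho$-cells have measure $O(\rho^s)$. If $|f|\le1_\Omega$, Proposition 2 gives
$$\|M_\rho\|_q^q\lesssim\rho^{-\alpha q}\sum_\tau|\Omega\cap\tau|^{q/2}\lesssim\rho^{-\alpha q}\min(|\Omega|,\rho^s)^{\frac q2-1}|\Omega|.$$
Summing two geometric series,
$$\|\mathcal E_gf\|_q\lesssim|\Omega|^{\frac1q}\sum_\rho\rho^{-\alpha}\min(|\Omega|,\rho^s)^{\frac12-\frac1q}\lesssim|\Omega|^{\frac12-\frac\alpha s}.$$
Since $q$ ranges over an open interval, Marcinkiewicz's theorem gives $\|\mathcal E_g\|\lesssim1$ for $\frac1p=\frac12-\frac\alpha s>\frac1q$.

As $q$ decreases to $2(d+3)/(d+1)$, we have $\alpha\to1/(d+3)$. We may always take $s=d$; interpolation with the trivial bound at $O$ then gives $[O,B_d)$. If $l_1=1$ and $d\ge2$, we may also take $s=d-1$, which gives the segment ending at $Z_d$. ∎

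## 3. Proof of Theorem 1

Fix a class $\mathcal A=\mathcal A(N,\varepsilon)$ with $\varepsilon\le1$. All exponents in this section satisfy $q\ge2$ and $a\ge0$.

### Slicing

Write $\xi=(\xi',\xi'')\in\mathbb R^j\times\mathbb R^k$, where $j+k=d$. Each slice $g(\xi',\cdot)$ of a function in $\mathcal A$ is again in $\mathcal A$. Apply Hausdorff–Young in $x'$, then Minkowski ($q'\le q$), then Hölder in $\xi'$ ($q'\le p$). This gives
$$\|\mathcal E_gf\|_q\lesssim\Big\|\,\|\mathcal E_{g(\xi',\cdot)}f(\xi',\cdot)\|_q\Big\|_{L^{q'}_{\xi'}}\lesssim(l_1\cdots l_j)^a\sup_{\xi'}\|\mathcal E_{g(\xi',\cdot)}\|\,\|f\|_p.\tag{4}$$

Call $(1/p,1/q)$ *$k$-good* if $\|\mathcal E_g\|\lesssim1$ for all $g\in\mathcal A$ over $k$-dimensional boxes with $l_1=1$. By Riesz–Thorin, **the $k$-good points form a convex set**. By (4) with $j=1$, a point is $k$-good whenever $\|\mathcal E_g\|\lesssim1$ holds there over all $(k-1)$-dimensional boxes.

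At a $k$-good point, (4) and rescaling give, in dimension $d=j+k$,
$$\|\mathcal E_g\|\lesssim(l_1\cdots l_j)^a\,l_{j+1}^{ka-2/q}.\tag{5}$$
By Hölder, raising an input exponent from $p_0$ to $p$ costs a factor $O((l_1\cdots l_d)^{1/p_0-1/p})$. These two facts yield all three estimates.

- **Estimate (c)** follows from (5) with $k=1$ and $p_0=(q/3)'$. That point is $1$-good by Proposition 3, as $B_1=P_1$. This also covers (a) for $j=d-1$.
- **Estimate (a)** holds at each $k$-good point of $\Delta_k$. It is exactly (5), because $(k-\theta)a=2/q$.
- **Estimate (b)** holds provided $(\frac1q+e,\frac1q)$ is $k$-good for all small $e>0$. Here $(k-\theta)(1-\frac2q)=\frac2q$. So (5) at that point and Hölder give (b), with loss
$$(l_{j+1}\cdots l_d/l_{j+1}^k)^e\le(l_d/l_{j+1})^{ke}.$$

The points needed for (b) lie in $\Delta_k$, since $(\frac1q,\frac1q)\in(P_k,P_{k-1}]$.

### Part 2

Take $\mathcal A=\mathcal A(0,1)$. By Proposition 3, the $k$-good set contains $[O,B_k)$, $[O,B_{k-1})$ and points tending to $Z_k$. By convexity it contains $\Gamma_k$.

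Moreover, $\Gamma_k\supset\Delta_k\cap\{q>10/3\}$. For $k\ge3$, this holds because $B_k$ and $B_{k-1}$ have height at least $3/10$. For $k=2$, it holds because
$$B_2=(\tfrac25,\tfrac3{10}),\qquad Z_2=(\tfrac3{10},\tfrac3{10}),\qquad B_1=(\tfrac14,\tfrac14).$$
This proves part 2.

### Part 1

If the bound of Conjecture E holds for all of $\mathcal A$ in dimensions $k$ and $k-1$, then $\Delta_k$ is $k$-good by convexity, and we are done. So we only need to remove the normalization at the origin from Conjecture E.

Suppose it holds for elliptic phases with parameters $(N,\varepsilon_0)$. Let $g=|\xi|^2+h\in\mathcal A(N+1,\varepsilon)$, with $\varepsilon$ small. Extend $h$ to $Q^{2\ell}$ by the usual reflection across each face in turn:
$$h(l_1+y,\xi_2,\dots)=\sum_{m=1}^{N+3}\lambda_mh(l_1-y/m,\xi_2,\dots),$$
where $\sum_m\lambda_m(-1/m)^n=1$ for $0\le n\le N+2$. The supremum of each partial derivative of order at most $N+2$ grows by a bounded factor. Hence $g\in\mathcal A(N,C\varepsilon)$ over $Q^{2\ell}$.

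Subtract the affine part of $g$ at $0$. By Cholesky factorization, choose a lower triangular $T=I+O(\varepsilon)$ with $T^{\mathsf T}D^2g(0)T=2I$. Since $l_m\le l_i$ for $m\le i$, the matrix $(T_{im}l_m/l_i)$ is also $I+O(\varepsilon)$. Therefore
$$Q^\ell\subset TQ^{3\ell/2}\subset Q^{2\ell},$$
and $g\circ T$ is elliptic over $Q^{3\ell/2}$ with parameters $(N,C'\varepsilon)$. If $C'\varepsilon\le\varepsilon_0$, Conjecture E and (1) give $\|\mathcal E_g\|\lesssim1$. ∎

## 4. Proof of the bilinear estimate

Rescale so that $\rho=1$, and subtract a linear function so that $|\nabla g|\lesssim1$ on $U\cup V$. The Hessian bounds give
$$(\nabla g(\xi)-\nabla g(\zeta))\cdot(\xi-\zeta)\ge|\xi-\zeta|^2,\qquad|\nabla g(\xi)-\nabla g(\zeta)|\le3|\xi-\zeta|.\tag{6}$$
So the set $\mathcal D=\nabla g(V)-\nabla g(U)$ has diameter $O(\kappa)$, and its elements have length comparable to $1$.

If $d=1$, the map $(\xi,\zeta)\mapsto(g(\xi)+g(\zeta),\xi+\zeta)$ is injective on $U\times V$, with Jacobian comparable to $1$. Plancherel bounds the product in $L^2$, and Cauchy–Schwarz bounds it in $L^\infty$. This suffices, as $q/2>2$.

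From now on $d\ge2$, so $r=q/2$ satisfies $\frac{d+3}{d+1}<r<2$.

### 4.1. Making the phase piecewise affine

Given a real phase $\phi$, a *$U$-wave* is a function $u=\mathcal E_\phi f$ with $f\in L^2(U)$. Its norm $\|u\|=\|u(t,\cdot)\|_2$ is independent of $t$. Define $V$-waves likewise. Abbreviate $L^r(J\times\mathbb R^d)$ to $L^r(J)$, and put
$$A_\phi(R)=\sup\|uv\|_{L^r([0,R])},$$
over $U$-waves $u$ and $V$-waves $v$ of norm at most $1$. Any time interval of length $R$ gives the same supremum. Since $|u|,|v|\lesssim1$, we have $A_\phi(R)\lesssim R^{1/r}$. We must show that $A_g(R)\lesssim1$.

The expansion $\mathcal E_\phi f=\sum_n\frac{(it)^n}{n!}\mathcal E_{\tilde\phi}\big((\phi-\tilde\phi)^nf\big)$ shows that
$$A_\phi(R)\le e^{2R\|\phi-\tilde\phi\|_\infty}A_{\tilde\phi}(R).\tag{7}$$

Let $0<\eta<1/6$ be a small constant, fixed in §4.4. For large $R$ put
$$\gamma=R^{-\eta},\qquad\delta=(\gamma/R)^{1/2}.$$
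Write $X\lessapprox Y$ for $X\lesssim\gamma^{-C}Y$, where $C$ depends only on $d$.

Cut each side of $U$ and $V$ into the least possible number of equal parts of length at most $\delta$. This gives cells $\tau\subset U$ and $\omega\subset V$, whose centres $\xi_\tau,\xi_\omega$ are $\delta/2$-separated. On each cell, let $\tilde g$ be the first-order Taylor polynomial of $g$ at the centre. Then
$$R\|g-\tilde g\|_\infty\lesssim\gamma.\tag{8}$$

**All waves below have phase $\tilde g$.** Write $u=\sum_\tau u_\tau$ according to frequency, and put $c_\tau=\nabla g(\xi_\tau)$. Then, exactly,
$$|u_\tau(t,x)|=|u_\tau(0,x+tc_\tau)|.$$
The same holds for $v=\sum_\omega v_\omega$.

Sort the pairs $(\tau,\omega)$ into *classes* $\mathcal P$, according to which cube of a $\delta$-grid in $\mathbb R^{1+d}$ contains
$$\big(g(\xi_\tau)+g(\xi_\omega),\ \xi_\tau+\xi_\omega\big).$$
The space-time spectrum of $u_\tau v_\omega$ lies within $O(\delta)$ of that cube. In a given class, each $\tau$ occurs $O(1)$ times.

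### 4.2. Energy on a cone

**Lemma 4.** Let $v$ be a $V$-wave with $\|v\|\le1$, and let $W=\sum_\omega|v_\omega|^2$. For every class $\mathcal P$ and every $(t,x)$,
$$\sum_{(\tau,\omega)\in\mathcal P}\int_{|s|\ge\gamma R/2}W(t+s,x-sc_\tau)\,ds\lessapprox\delta^{d-1}.$$

*Proof.* Let $(\tau,\omega),(\tau',\omega')\in\mathcal P$, and put $w=\xi_\tau-\xi_{\tau'}$. Then $\xi_\omega-\xi_{\omega'}=-w+O(\delta)$ and
$$g(\xi_\tau)-g(\xi_{\tau'})+g(\xi_\omega)-g(\xi_{\omega'})=O(\delta).$$
By the mean value theorem, $e\cdot w=O(\delta)$ for some $e\in\mathcal D$. Hence
$$|e\cdot w|\lesssim\kappa|w|+\delta\qquad\text{for all }e\in\mathcal D.\tag{9}$$

Fix a cell $\omega_0\subset V$, and put $e_\tau=c_{\omega_0}-c_\tau\in\mathcal D$. Suppose that $se_\tau$ and $s'e_{\tau'}$ lie in one ball of radius $1/\delta$, with $|s|\ge\gamma R/2$. Put $\delta_1=\delta/\gamma^2$. Dividing by $s$ gives
$$c_\tau-c_{\tau'}=e_{\tau'}-e_\tau=\lambda e_{\tau'}+O(\delta_1)$$
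for a real $\lambda$, and (6) gives $|\lambda|\lesssim|w|+\delta_1$. Take the inner product with $w$ and use (6) and (9):
$$|w|^2\lesssim(|w|+\delta_1)(\kappa|w|+\delta)+\delta_1|w|.$$
For $\kappa=\kappa(d)$ small, this forces $|w|\lesssim\delta_1$.

Thus only $O(\gamma^{-2d})$ of the sets $\{se_\tau:|s|\ge\gamma R/2\}$, $(\tau,\omega)\in\mathcal P$, meet a given ball of radius $1/\delta$. Let $\mu$ be the sum of the measures $ds$ on these sets. Every such ball has $\mu$-measure $\lessapprox\delta^{-1}$.

The function $F=v_{\omega_0}(t,x+\cdot)$ has spectrum in a cube of side $\delta$. A smooth reproducing kernel and Cauchy–Schwarz give
$$|F|^2\lesssim|F|^2*\delta^d(1+\delta|\cdot|)^{-d-1}.$$
So the contribution of $\omega_0$ to the sum in the lemma is
$$\int|F|^2\,d\mu\lessapprox\delta^{d-1}\|v_{\omega_0}\|^2.$$
Sum over $\omega_0$. ∎

### 4.3. Splitting a wave in two

Let $I_1,I_2\subset[0,R]$ be intervals of length at least $R/3$, at distance $\gamma R$ from each other.

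**Lemma 5.** Let $u$ be a $U$-wave and let $v_1,v_2$ be $V$-waves, all of norm at most $1$. There are $U$-waves $u_1,u_2$ such that
$$\|u_1\|^2+\|u_2\|^2\le1,\qquad\|(u-u_j)v_j\|_{L^2(I_j)}\lessapprox R^{-(d-1)/4}\quad(j=1,2).$$
The same holds with $U$ and $V$ exchanged.

The idea is to assign each ray of $u$ to the interval in which it meets more energy.

*Proof.* We may assume $v_1,v_2\ne0$.

**Time cutoffs.** Take a Schwartz function $\varphi\ge0$ on $\mathbb R$, with $\varphi(0)>0$ and spectrum in $[-1,1]$. Put $\psi_j=1_{I_j}*\delta\varphi(\delta\,\cdot)$. Then $0\le\psi_j\lesssim1$, we have $\psi_j\gtrsim1$ on $I_j$, and $\psi_j$ has spectrum in $[-\delta,\delta]$. Since $\delta\gamma R\ge R^{1/4}$, rapid decay gives
$$\psi_1(t)\psi_2(t+s)\lesssim R^{-3d}\qquad\text{for }|s|\le\gamma R/2.\tag{10}$$

**Frequency cutoffs.** Let $\Pi_\tau$ be the Fourier multiplier whose symbol is a product of trapezoids, equal to $1$ on the concentric box $(1-R^{-d})\tau$ and to $0$ off $\tau$. The cells of $U$ are translates of each other, so the kernels of the $\Pi_\tau$ have a common modulus $K$. It is even and positive almost everywhere. After dilation, each one-dimensional factor of $K$ is $O(\min(1,|y|^{-1},R^d|y|^{-2}))$. Hence
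$$\|K\|_1\lesssim(\log R)^d\lessapprox1.$$

**The splitting.** Put $W_j=\sum_\omega|v_{j,\omega}|^2$ and
$$m_{j,\tau}(y)=\int\psi_j(t)W_j(t,y-tc_\tau)\,dt,\qquad n_{j,\tau}=K*m_{j,\tau}>0.$$
Let $X_{1,\tau}=\{n_{1,\tau}\ge n_{2,\tau}\}$, and let $X_{2,\tau}$ be its complement. With $F_\tau=u_\tau(0,\cdot)$, define the $U$-wave $u_j$ by
$$u_j(0,\cdot)=\sum_\tau\Pi_\tau(1_{X_{j,\tau}}F_\tau).$$
By Plancherel, $\|u_1\|^2+\|u_2\|^2\le\sum_\tau\|F_\tau\|_2^2\le1$.

The wave $u_0=u-u_1-u_2$ has norm at most $1$, and its spatial spectrum has measure $O(R^{-d})$. Thus $|u_0|\lesssim R^{-d/2}$, and $\|u_0v_j\|_{L^2(I_j)}\lesssim R^{-(d-1)/2}$. By symmetry, and since $\delta\le R^{-1/2}$, it remains to show that
$$\|u_2v_1\|_{L^2(I_1)}^2\lessapprox\delta^{d-1}.$$

**The cross term.** Cauchy–Schwarz gives $|u_{2,\tau}(t,x)|^2\le(G_\tau H_\tau)(x+tc_\tau)$, where
$$G_\tau=K*n_{2,\tau},\qquad H_\tau=K*\frac{1_{X_{2,\tau}}|F_\tau|^2}{n_{2,\tau}}.$$
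As $\mathcal P$ varies, the functions $\psi_1\sum_{(\tau,\omega)\in\mathcal P}u_{2,\tau}v_{1,\omega}$ have boundedly overlapping spectra. By Plancherel, followed by Cauchy–Schwarz within each class,
$$\|u_2v_1\|_{L^2(I_1)}^2\lesssim\sum_{\mathcal P}\iint\Big[\psi_1(t)\sum_{(\tau,\omega)\in\mathcal P}G_\tau(x+tc_\tau)\Big]\Big[\psi_1(t)\sum_{(\tau,\omega)\in\mathcal P}H_\tau(x+tc_\tau)|v_{1,\omega}|^2\Big]\,dx\,dt.$$

The first bracket is the convolution in $x$ of $K*K$ with
$$\sum_{(\tau,\omega)\in\mathcal P}\int\psi_1(t)\psi_2(t+s)W_2(t+s,x-sc_\tau)\,ds.$$
The part with $|s|\ge\gamma R/2$ is $\lessapprox\delta^{d-1}$ by Lemma 4. By (10) and $W_2\lesssim1$, the rest is $O(\delta^{-d}R^{1-3d})=O(\delta^{d-1})$. So the first bracket is $\lessapprox\delta^{d-1}$ everywhere.

The second bracket, summed over $\mathcal P$ and integrated, equals
$$\sum_\tau\int H_\tau\,m_{1,\tau}=\sum_\tau\int_{X_{2,\tau}}|F_\tau|^2\,\frac{n_{1,\tau}}{n_{2,\tau}}\le1.$$
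This proves the lemma. ∎

### 4.4. The induction

Let $\|u\|,\|v\|\le1$. The middle third of $[0,R]$ contains $\gtrsim1/\gamma$ disjoint intervals of length $\gamma R$. One of them carries at most a fraction $O(\gamma)$ of $\int_0^R\!\int|uv|^r$. Removing it leaves intervals $I_1,I_2$ as in §4.3, each of length at most $2R/3$, with
$$\|uv\|_{L^r([0,R])}\le(1+C\gamma)\sum_j\|uv\|_{L^r(I_j)}.$$

Apply Lemma 5 to $(u;v,v)$ to obtain $u_1,u_2$. Then apply it to $(v;u_1,u_2)$ to obtain $v_1,v_2$. By Cauchy–Schwarz,
$$\sum_j\|u_jv_j\|_{L^r(I_j)}\le A_{\tilde g}(2R/3)\sum_j\|u_j\|\|v_j\|\le A_{\tilde g}(2R/3).$$

The error
$$uv-u_jv_j=(u-u_j)v+u_j(v-v_j)$$
has $L^2(I_j)$ norm $\lessapprox R^{-(d-1)/4}$ and $L^1(I_j)$ norm at most $2R$. By Hölder, its $L^r(I_j)$ norm is
$$\lessapprox R^{\frac2r-1}\,R^{-\frac{d-1}4(2-\frac2r)}=R^{\frac{d+3}{2r}-\frac{d+1}2}.$$
This exponent is negative. Fix $\eta=\eta(d,r)$ so small that the error is $O(\gamma)$.

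Using (7) and (8) to pass between $\tilde g$ and $g$ at both scales, we obtain
$$A_g(R)\le(1+CR^{-\eta})A_g(2R/3)+CR^{-\eta}\qquad\text{for }R\ge R_0(d,r).$$
Iterate down to $R_0$. The quantities $R^{-\eta}$ at successive scales have bounded sum, and $A_g(R_0)\lesssim1$. Hence $\sup_RA_g(R)\lesssim1$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 5. The application to sums of powers

Let $\beta_1\ge\dots\ge\beta_d>1$, and let $\mathcal E_\beta$ be the extension operator for $\sum|\xi_i|^{\beta_i}$ on $(-1,1)^d$. Put
$$T_d=\Big\{(p,q):q>\tfrac{2(d+1)}d,\ q\ge\tfrac{d+2}dp'\Big\},\qquad b=\min\Big(a,1-\frac2q\Big).$$
For $S\subset\{1,\dots,d\}$, put
$$J(S)=\sum_{i\in S}\beta_i^{-1},\qquad D(S)=2aJ(S)+(d-|S|)b-\frac2q.$$
Write $D_n=D(\{1,\dots,n\})$ for $0\le n\le d$. The following is [SS, Theorem 1.7], with its inequalities rearranged.

**Theorem 6.** Suppose Conjecture R holds on a relatively open subset of $T_d$ containing $(p,q)$. Then $\mathcal E_\beta:L^p\to L^q$ is bounded in each of these cases:

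- (i) $q>p$ and all $D_n\ge0$;
- (ii) $q\le p$ and all $D_n>0$;
- (iii) $q=p$, $D_d=0$, and $D_n>0$ for $n<d$.

It is of restricted weak type if

- (iv) $q\le p\le\infty$, $D_d=0$, and $D_n>0$ for $n<d$.

Restricted weak type means that $|\langle\mathcal E_\beta f,h\rangle|\lesssim|E|^{1/p}|F|^{1/q'}$ whenever $|f|\le1_E$ and $|h|\le1_F$.

*Proof.* The case $q=\infty$ is trivial. Otherwise $a,b>0$ and $s=2/(qb)\in(0,d]$. Define $w_i$ by
$$w_1+\dots+w_n=(n-d+s)_+.$$
All three cases of Conjecture R give
$$\|\mathcal E_g\|\lesssim(l_d/l_1)^\nu\prod_il_i^{a-bw_i},\tag{11}$$
where $\nu>0$ is arbitrary, and $\nu=0$ is allowed if $q>p$.

**Dyadic pieces.** Let $\mathcal I=\{i:\beta_i\ne2\}$. Decompose $\mathcal E_\beta=\sum_k\mathcal E^k$ by imposing $2^{-k_i-1}<|\xi_i|\le2^{-k_i}$, $k_i\ge0$, for $i\in\mathcal I$. For $i\notin\mathcal I$, set $k_i=0$ and impose nothing. Put $t_i=\beta_ik_i/2$.

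In the variables $y_i=2^{k_i}\xi_i$, the phase is $\sum2^{-2t_i}|y_i|^{\beta_i}$. Cut the $y$-domain into $O(1)$ sufficiently small cubes. On each, subtract the affine part at the centre and rescale each coordinate to make the Hessian there $2I$. The result is elliptic, with any prescribed parameters, over a box with sides comparable to $2^{-t_i}$.

Choose a permutation $\sigma$ with $t_{\sigma(1)}\ge\dots\ge t_{\sigma(d)}$, listing the indices outside $\mathcal I$ last. Set
$$S_n=\{\sigma(1),\dots,\sigma(n)\},\qquad z_n=t_{\sigma(n)}-t_{\sigma(n+1)}\ge0,$$
where $t_{\sigma(d+1)}=0$. By (1) and (11),
$$\|\mathcal E^k\|\lesssim2^{\nu(t_{\sigma(1)}-t_{\sigma(d)})}\prod_n2^{-t_{\sigma(n)}(2a/\beta_{\sigma(n)}-bw_n)}.$$
Summation by parts turns this into
$$\|\mathcal E^k\|\lesssim2^{\nu(z_1+\dots+z_{d-1})}\prod_n2^{-z_n\min\{2aJ(S_n),\,D(S_n)\}}.\tag{12}$$

We sum separately for each $\sigma$. Each unit cube in $z$-space corresponds to $O(1)$ indices $k$. Also $z_n=0$ unless $S_n\subset\mathcal I$, and $D(S)\ge D_{|S|}\ge0$ for every $S$. If $D(S_n)>0$ for all $S_n\subset\mathcal I$, then (12) is summable for small $\nu$. In particular, this proves (ii).

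**The critical case.** Suppose that $D(S_n)=0$ for some $S_n\subset\mathcal I$. Then $D(S)>0$ for every other $S\subset\mathcal I$, including $S=\varnothing$. In cases (iii) and (iv) this is immediate, and $n=d$. In case (i) it holds because
$$D(S)=D(\varnothing)+a\sum_{i\in S}(2/\beta_i-1)$$
has a unique minimizer among subsets of $\mathcal I$.

Since $D(\varnothing)>0$, both inequalities defining $T_d$ are strict. So (12) holds at all nearby exponents. Since $q>p$ or $n=d$, the $\nu$-loss does not involve $z_n$. For the same reason, near $(p,q)$,
$$D(S_n)=La-2/q,\qquad L=2J(S_n)+d-n>0.$$

Let $\mathcal T_m$ be the sum of the pieces with $m\le z_n<m+1$. Summing (12) in the other variables gives $\|\mathcal T_m\|\lesssim2^{-mD(S_n)}$ at all nearby exponents.

Now use Bourgain's summation trick [Bo]. Replace $1/q$ by $1/q\pm e$, with $e>0$ small. For $|f|\le1_E$ and $|h|\le1_F$,
$$\sum_m|\langle\mathcal T_mf,h\rangle|\lesssim|E|^{1/p}|F|^{1/q'}\sum_m\min_\pm\Big(\frac{2^{m(L+2)}}{|F|}\Big)^{\pm e}\lesssim|E|^{1/p}|F|^{1/q'}.$$
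This proves (iv). The same argument applies at all nearby points of the line $La=2/q$, along which both $p$ and $q$ vary. Marcinkiewicz's theorem then gives (i) and (iii). ∎

## References

[Be] I. Bejenaru, *Optimal bilinear restriction estimates for general hypersurfaces and the role of the shape operator*, Int. Math. Res. Not. (2017).

[Bo] J. Bourgain, *Estimations de certaines fonctions maximales*, C. R. Acad. Sci. Paris 301 (1985).

[BG] J. Bourgain and L. Guth, *Bounds on oscillatory integral operators based on multilinear estimates*, Geom. Funct. Anal. 21 (2011).

[BMV] S. Buschenhenke, D. Müller and A. Vargas, *A Fourier restriction theorem for a two-dimensional surface of finite type*, Anal. PDE 10 (2017).

[C] T. Candy, *Multi-scale bilinear restriction estimates for general phases*, arXiv:1707.08944.

[DG] S. W. Drury and K. Guo, *Some remarks on the restriction of the Fourier transform to surfaces*, Math. Proc. Cambridge Philos. Soc. 113 (1993).

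[J] K. Jin, *Fourier restriction to hyperbolic rectangles and an application*, arXiv:2608.09871.

[O] OpenAI, *Diagonal Fourier extension for positively curved surfaces in three dimensions*, preprint, September 2026, github.com/openai/math.

[SS] J. Schwend and B. Stovall, *Fourier restriction above rectangles*, arXiv:1911.11600.

[SW] E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces*, Princeton, 1971.

[T1] T. Tao, *Endpoint bilinear restriction theorems for the cone, and some sharp null form estimates*, Math. Z. 238 (2001).

[T2] T. Tao, *A sharp bilinear restriction estimate for paraboloids*, Geom. Funct. Anal. 13 (2003).

[TVV] T. Tao, A. Vargas and L. Vega, *A bilinear approach to the restriction and Kakeya conjectures*, J. Amer. Math. Soc. 11 (1998).

[W] T. Wolff, *A sharp bilinear cone restriction estimate*, Ann. of Math. 153 (2001).
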